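\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bL}{\mathbb L}
\newcommand{\bH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[The stochastic Stokes system on Lipschitz domains]{A sharp weighted $L_p$-theory for the stochastic Stokes system on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weights for which the stochastic Stokes system with no-slip boundary condition, on a bounded Lipschitz domain in $\bR^2$ or $\bR^3$, is well posed in Krylov's weighted $L_p$-Sobolev spaces, $p\ge2$. Up to its lower endpoint, the range of the weight parameter $\theta\in(d-1,d-1+p)$ coincides with that of the stationary Stokes system. It always contains the interval $(d-1)p/2<\theta<d-1+p$, and on polygons it is given explicitly by the angles. As an application we obtain weighted Sobolev and Besov regularity for the stochastic Navier--Stokes equations.
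\end{abstract}

\maketitle

\section{Introduction}

Solutions of parabolic stochastic partial differential equations lose regularity at the boundary for two reasons: the noise does not respect the boundary condition, and the boundary itself may be singular. Cioica-Licht, Kim, Lee and Lindner \cite{CKLL} measured the second effect for the stochastic heat equation on a planar sector. Their larger goal was an $L_p$-theory on Lipschitz domains which shows how the admissible weights depend on the singularities of the boundary. Here we develop such a theory for the Stokes system, where the pressure rules out the methods used for scalar equations.

Let $\cO\subset\bR^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain and let $\rho(x)$ be the distance from $x$ to $\bR^d\setminus\cO$. We consider
\begin{equation}\label{eq:S}
\begin{gathered}
du=(\Delta u-\nabla\pi+\dv F)\,dt+\sum_k g^k\,dw^k_t,\qquad \dv u=0\quad\text{in }\cO,\\
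u=0\ \text{ on }\partial\cO,\qquad u(0)=0 .
\end{gathered}
\end{equation}
The matrix field $F$ is arbitrary. The fields $g^k$ are solenoidal, but need not vanish on $\partial\cO$. For $p\ge2$ and $d-1<\theta<d-1+p$ we ask whether
\begin{equation}\label{eq:main}
\E\int_0^T\!\!\int_\cO|\rho^{-1}u|^p\rho^{\theta-d}\,dx\,dt\le N\,\E\int_0^T\!\!\int_\cO\big(|F|^p+|g|_{\ell_2}^p\big)\rho^{\theta-d}\,dx\,dt
\end{equation}
with $N$ independent of $T$. The stationary counterpart of \eqref{eq:main} is
\begin{equation}\label{eq:stat}
\int_\cO|\rho^{-1}U|^p\rho^{\theta-d}\,dx\le N\int_\cO|F|^p\rho^{\theta-d}\,dx,\qquad F\in C_0^\infty(\cO),
\end{equation}
where $U\in\mathring W^1_2(\cO)$ solves $-\Delta U+\nabla\pi=\dv F$, $\dv U=0$. Put
\[
\theta_*=\theta_*(p,\cO):=\inf\{\theta\in(d-1,d-1+p):\ \eqref{eq:stat}\text{ holds}\}.
\]

Our main result (Theorems \ref{thm:est} and \ref{thm:wp}) is that \eqref{eq:main} holds for
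\begin{equation}\label{eq:range}
\theta_*<\theta<d-1+p
\end{equation}
and fails for $d-1<\theta<\theta_*$. In the range \eqref{eq:range}, the problem \eqref{eq:S} is well posed in weighted Sobolev spaces of every order. No assumption on the Helmholtz projection in $L_p$ is made. We also locate the threshold (Theorem \ref{thm:val}):
\begin{equation}\label{eq:values}
\theta_*\le\frac{(d-1)p}{2}\ \text{ for every }\cO,\qquad\quad
\theta_*=\max\{1,\,p(1-\lambda_1)\}\ \text{ for polygons}.
\end{equation}
Here $\lambda_1=1$ if the polygon is convex. Otherwise $\lambda_1$ is the minimum, over the re-entrant angles $\kappa$, of the least positive root $\lambda(\kappa)\in(1/2,\pi/\kappa)$ of
\[
\sin(\lambda\kappa)+\lambda\sin\kappa=0 .
\]
In particular, for $p=2$ the whole interval $d-1<\theta<d+1$ is admissible on every Lipschitz domain.

The obstruction on a polygon is explicit. At a vertex with $\lambda(\kappa)=\lambda_1<1$, the homogeneous Stokes system has a solution with stream function $r^{1+\lambda_1}\Phi(\vartheta)$ in polar coordinates \cite{Dau,KMR}. Cutting off the stream function gives a stationary solution $U$ with bounded $F$. Then $u=w^1_tU$ solves \eqref{eq:S} with $g^1=U$ and forcing $w^1_tF$. For $\theta>1$ the right sides of \eqref{eq:main} and \eqref{eq:stat} are finite. The left sides are bounded below by a multiple of
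\[
\int_0^\eps r^{(\lambda_1-1)p+\theta-1}\,dr ,
\]
which diverges if $\theta\le p(1-\lambda_1)$. Since $\lambda(\kappa)\to1/2$ as $\kappa\to2\pi$, the bound $p/2$ in \eqref{eq:values} cannot be lowered for the class of planar Lipschitz domains.

Weighted spaces of this type were used for scalar equations on the half space by Krylov and Lototsky \cite{KL}, and on $C^1$-domains by Kim \cite{Kim04}. On such domains the stochastic heat equation admits all $d-1<\theta<d-1+p$. On domains with a Hardy inequality, \cite{Kim14} treats $\theta$ near $d-2+p$. The lower bound $p(1-\pi/\kappa)$ for a sector comes from \cite{CKLL}, which was continued to polygons and cones in \cite{CKL,KLS,CLW}. Seo \cite{Seo} treats the deterministic heat equation on general domains. These works rely on Gaussian bounds, on barriers, or on energy identities for $|u|^p$. None of these is available for \eqref{eq:S}.

For the Stokes operator on Lipschitz domains, resolvent estimates in the range $|1/p-1/2|<1/(2d)+\eps$ are due to Shen \cite{Sh12} and to Gabel and Tolksdorf \cite{GT}. The functional calculus and the domain of the square root are found in \cite{KW,Tol,GT}. Together with \cite{NVW}, these results give the unweighted case $\theta=d$ of \eqref{eq:main} for such $p$. Following Abe and Giga \cite{AG}, resolvent estimates for bounded solenoidal data were obtained on $C^1$-domains and planar Lipschitz domains by Geng and Shen \cite{GS}. Recently Shen \cite{Sh26} reached large $p$ on Lipschitz domains in $\bR^3$. Other recent deterministic work concerns maximal regularity on domains of low regularity \cite{BG,Lia} and power weights \cite{Hei}. We know of no earlier weighted theory for \eqref{eq:S} on Lipschitz or polygonal domains.

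Our substitute for a Green function estimate is Lemma \ref{lem:E}, which bounds the semigroup between boundary layers. It is related to the results of \cite{GS,Sh26}, but concerns arbitrary data in divergence form, and we prove it directly. At distances much larger than $\sqrt t$ the flow is close to a potential flow, and it inherits the regularity of the Neumann problem. We exploit this by the compactness method of Avellaneda and Lin \cite{AL}. At smaller distances the flow is essentially stationary. In both regimes we use inward translations in the manner of Savar\'e \cite{Sav}. We do not decide the endpoint $\theta=\theta_*$ in general, and we do not treat gradient noise.

Section \ref{sec:est} contains the proofs of \eqref{eq:main} and \eqref{eq:values}. Well-posedness and sharpness are proved in Section \ref{sec:wp}. Section \ref{sec:NS} deals with the Navier--Stokes equations.

\smallskip
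\noindent\textbf{Notation.}
By scaling we assume $\operatorname{diam}\cO\le1$. Functions on $\cO$ are extended by zero. We write $\|\cdot\|_p$ for the $L_p$-norm, $p'=p/(p-1)$, and $(\cdot,\cdot)$ for the bilinear $L_2$-pairing. Set
\[
\cO_r=\{x\in\cO:\rho(x)<r\},\qquad r_j=2^{-j},\qquad \Lambda_j=\cO_{r_j}\setminus\cO_{r_{j+1}}\quad(j\ge0).
\]
Our conventions are $(\nabla u)^{ij}=D_ju^i$, $(\dv F)^i=D_jF^{ij}$ and $\curl u=\nabla u-(\nabla u)^T$. Thus $\Delta u=\dv\curl u$ if $\dv u=0$. A field in $L_1(\cO)$ is \emph{solenoidal} if its zero extension is divergence free in $\bR^d$. The solenoidal fields in $C_0^\infty(\cO)$ and $\mathring W^1_2(\cO)$ form the spaces $C^\infty_{0,\sigma}$ and $V$. For integers $n\ge0$,
\[
\|u\|_{H^n_{p,\theta}}^p=\sum_{|\gamma|\le n}\int_\cO|\rho^{|\gamma|}D^\gamma u|^p\rho^{\theta-d}\,dx,\qquad L_{p,\theta}=H^0_{p,\theta}.
\]
We always put $a=(\theta-d)/p$. Then $\|u\|_{L_{p,\theta}}=\|\rho^au\|_p$, and $d-1<\theta<d-1+p$ means $-1/p<a<1/p'$. Constants $N,c>0$ may change from line to line and never depend on $T$.

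\section{Main estimate}\label{sec:est}

Let $(w^k)$ be independent Wiener processes on a filtered probability space satisfying the usual conditions, and let $\Omega_T=\Omega\times(0,T)$. The predictable elements of $L_p(\Omega_T;H^n_{p,\theta})$ form the space $\bH^n_{p,\theta}$, and $\bL_{p,\theta}=\bH^0_{p,\theta}$. We use the same symbols for $\ell_2$-valued functions.

Let $\bP$ be the orthogonal projection onto the solenoidal fields in $L_2$. Let $A$ be the self-adjoint Stokes operator, defined by the form $(\nabla u,\nabla\varphi)$ on $V$. Put $E(t)=e^{-tA}\bP\dv$, where $\bP\dv F$ is the functional $-(F,\nabla\,\cdot\,)$ on $V$. For $F,g\in\bL_{2,d}$, the variational solution of \eqref{eq:S} is $u=\cE F+\cS g$, where
\[
\cE F(t)=\int_0^tE(t-s)F(s)\,ds,\qquad \cS g(t)=\sum_k\int_0^te^{-(t-s)A}g^k(s)\,dw^k_s .
\]

\begin{thm}\label{thm:est}
Let $p\ge2$ and $\theta_*<\theta<d-1+p$. There is $N=N(p,\theta,\cO)$ such that $u=\cE F+\cS g$ satisfies \eqref{eq:main} whenever $F,g\in\bL_{2,d}\cap\bL_{p,\theta}$ and $g$ is solenoidal.
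\end{thm}

\begin{thm}\label{thm:val}
\textup{(i)} There is $\alpha=\alpha(\cO)\in(\frac{3-d}2,1)$ such that, for all $p\ge2$,
\[
\theta_*\le d-1+(1-\alpha)(p-2)\le (d-1)p/2 .
\]
\textup{(ii)} If $\cO\subset\bR^2$ is a polygon, then $\theta_*=\max\{1,p(1-\lambda_1)\}$.
\end{thm}

We first collect some known facts. In suitable coordinates centred at any $z\in\partial\cO$, and for $r\le 8R_0$ with a fixed $R_0>0$,
\[
D_r:=\cO\cap C_r=\{x\in C_r:x_d>\psi(x')\},\qquad C_r=\{|x'|<r,\ |x_d|<4(K_0+1)r\}.
\]
Here $\psi$ is $K_0$-Lipschitz and $\psi(0)=0$. The set $D_r$ is star-shaped with respect to a ball of radius $r/2$. Hence Bogovski\u\i's right inverse $\mathcal B$ of the divergence on $D_r$, with values in $\mathring W^1_2(D_r)$, satisfies $\|\nabla\mathcal Bh\|_2\le N\|h\|_2$ uniformly \cite{Gal}. We have $|B(x,R)\cap\cO_s|\le NsR^{d-1}$. Hardy's inequality \cite{Kuf} reads
\begin{equation}\label{eq:hardy}
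\|\rho^{b-1}v\|_q\le N\|\rho^b\nabla v\|_q,\qquad v\in\mathring W^1_1(\cO),\quad 1<q<\infty,\quad b<1/q'.
\end{equation}
Finally, we need the following theorem of Brown and Shen \cite{BS} for $d=3$, and of Mitrea and Wright \cite{MW} for $d=2,3$. \emph{There is $q_0\in(\frac{2d}{d-1},6]$ such that each solution $U\in\mathring W^1_2(\cO)$ of $-\Delta U+\nabla\pi=f$, $\dv U=h$ satisfies}
\begin{equation}\label{eq:BS}
\|\nabla U\|_{q_0}\le N\big(\|f\|_{W^{-1}_{q_0}(\cO)}+\|h\|_{q_0}\big).
\end{equation}
We fix $\alpha=1-d/q_0>(3-d)/2$.

\begin{lemma}\label{lem:loc}
Let $u\in V$ and $h\in L_2$ satisfy $(\nabla u,\nabla\varphi)=(h,\varphi)$ for all $\varphi\in V$. Let $x\in\overline\cO$, $0<s\le r\le2$, and
\[
M^2=r^{-d}\int_{B(x,2r)}\big(|u|^2+r^4|h|^2\big).
\]
Then $u$ is continuous, and
\begin{gather}
\sup_{B(x,r)}|u|\le NM,\qquad \sup_{B(x,r)\cap\cO_s}|u|\le N(s/r)^\alpha M,\label{eq:sup}\\
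\int_{B(x,r)\cap\cO_s}\big(s^{-2}|u|^2+|\nabla u|^2\big)\le Nsr^{d-3}M^2.\label{eq:sav}
\end{gather}
\end{lemma}

\begin{proof}
By covering, it suffices to treat interior balls and the sets $D_r$, $r\le R_0$, with $M$ computed over $D_{8r}$. We treat the second case; the argument for \eqref{eq:sup} also applies to interior balls. We may assume that $u$ is real.

Test the equation with $\zeta u-\mathcal B(u\cdot\nabla\zeta)$ for cut-off functions $\zeta$, and apply the usual iteration lemma. This gives Caccioppoli's inequality \cite{GM}, that is, $\|\nabla u\|_{L_2(D_{4r})}\le Nr^{d/2-1}M$. By the bound for $\mathcal B$, the pressure $\pi$ with mean zero on $D_{4r}$ obeys the same estimate.

Take $\zeta\in C_0^\infty(C_{3r})$ with $0\le\zeta\le1$, $\zeta=1$ on $C_{2r}$, and $|D^i\zeta|\le Nr^{-i}$. The pair $(\zeta u,\zeta\pi)$ solves the Stokes system with divergence $u\cdot\nabla\zeta$ and force
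\[
f=\zeta h-2\nabla u\,\nabla\zeta-u\Delta\zeta+\pi\nabla\zeta,\qquad \|f\|_2\le Nr^{d/2-2}M .
\]
Since $q_0\le6$, the Sobolev and H\"older inequalities bound the right side of \eqref{eq:BS} by $Nr^{d/q_0-1}M$. Morrey's inequality now gives \eqref{eq:sup}.

For \eqref{eq:sav} we may assume $s\le cr$. Let $\Phi(x)=x+s\zeta(x)e_d$, and let
\begin{equation}\label{eq:piola}
u_\Phi=\big((\det D\Phi)^{-1}D\Phi\,u\big)\circ\Phi^{-1}
\end{equation}
be the Piola transform. It preserves solenoidality. Since $\Phi(\cO)\subset\cO$, we have $u_\Phi\in V$. Changing variables gives
\[
\|\nabla u_\Phi\|_2^2-\|\nabla u\|_2^2\le Nsr^{d-3}M^2,\qquad \|u_\Phi-u\|_2\le Nsr^{d/2-1}M .
\]
Hence, by the equation,
\[
\|\nabla(u_\Phi-u)\|_2^2=\|\nabla u_\Phi\|_2^2-\|\nabla u\|_2^2-2(h,u_\Phi-u)\le Nsr^{d-3}M^2 .
\]
But $u_\Phi=0$ on the strip $\{x\in D_{2r}:x_d<\psi(x')+s\}$. This bounds $\nabla u$ on the strip, and Poincar\'e's inequality bounds $u$ there. Replacing $s$ by $(K_0+1)s$ gives \eqref{eq:sav}.
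\end{proof}

Next we localize solenoidal fields to boundary layers. Choose smooth functions $\chi_r$ with $\chi_r=1$ on $\{\rho\le r\}$, $\chi_r=0$ on $\{\rho\ge2r\}$, and $|D^i\chi_r|\le Nr^{-i}$. Let $\eta_r$ be a standard radial mollifier supported in $B(0,r/4)$. With $\Delta\Gamma=\delta_0$, put $K_r=\nabla(\Gamma-\eta_r*\Gamma)$. Then $K_r$ is supported in $B(0,r/4)$, $\dv K_r=\delta_0-\eta_r$, and $\|K_r\|_1\le Nr$.

\begin{lemma}\label{lem:cut}
Let $1<q<\infty$. There is $R_1>0$ such that, for solenoidal $f$ and $r<R_1/2$, the following hold.

\textup{(i)} There is an antisymmetric matrix field $\Psi$, linear in $f$ and vanishing outside $\cO$, such that $\dv\Psi=f$ in $\{x\in\bR^d:\rho<R_1\}$ and
\begin{equation}\label{eq:psi}
\|\Psi\|_{L_q(\cO_{2r})}\le N\sum_{r_l\le Nr}r^{1/q}r_l^{1/q'}\|f\|_{L_q(\Lambda_l)}\le Nr\|f\|_{L_q(\cO_{Nr})}.
\end{equation}
This also holds for $\ell_2$-valued $f$.

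\textup{(ii)} There is a solenoidal field $Q_rf$ such that $Q_rf-\chi_rf$ is supported in $\{r/2\le\rho\le3r\}$ and
\[
\|Q_rf-\chi_rf\|_q+r\|\nabla(Q_rf-\chi_rf)\|_q\le N\|f\|_{L_q(\cO_{Nr})}.
\]
\end{lemma}

\begin{proof}
There is a field $X\in C_0^\infty(\bR^d)$, transversal to $\partial\cO$, whose flow satisfies $\rho(\Phi_tx)\ge ct$ for $x\in\overline\cO$ and $0\le t\le t_0$; see \cite{HMT}. Let $f_t$ be the transform \eqref{eq:piola} of $f$ under $\Phi_t$. Since $f$ is solenoidal, $\partial_tf_t=\dv(X\otimes f_t-f_t\otimes X)$. Therefore
\[
\Psi=\int_0^{t_0}(f_t\otimes X-X\otimes f_t)\,dt\qquad\text{satisfies}\qquad\dv\Psi=f-f_{t_0},
\]
and $f_{t_0}=0$ where $\rho<R_1:=ct_0$. For $x\in\cO_{2r}$ we have $|\Psi(x)|\le N\int_0^{t_0}|f(\Phi_{-t}x)|\,dt$. Only times $t\le 2r/c$, and hence only layers with $r_l\le Nr$, contribute. The set of $t\in[0,t_0]$ with $\Phi_{-t}x\in\Lambda_l$ has diameter at most $r_l/c$. H\"older's inequality in $t$, followed by integration in $x$, gives \eqref{eq:psi}.

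By antisymmetry, $\dv(\chi_r\Psi)=\chi_rf+\Psi\nabla\chi_r$ is solenoidal. Hence so is
\[
Q_rf=\chi_rf+\eta_r*(\Psi\nabla\chi_r)-K_r*(f\cdot\nabla\chi_r).
\]
The estimate in (ii) follows from \eqref{eq:psi} and the Calder\'on--Zygmund inequality.
\end{proof}

We turn to the resolvent. Let $|\lambda|\ge1$ and $|\arg\lambda|\le3\pi/4$, and put
\[
\delta=|\lambda|^{-1/2},\qquad \xi=\lambda/|\lambda|,\qquad e(u)=|u|^2+\delta^2|\nabla u|^2 .
\]
We call $u\in V$ \emph{free} in an open set $B\subset\bR^d$ if $\xi(u,\varphi)+\delta^2(\nabla u,\nabla\varphi)=0$ for all $\varphi\in V$ with compact support in $B$. If $u$ is free in $B(x,2r)\subset\cO$ and $r\ge\delta/4$, then
\begin{equation}\label{eq:int}
\sup_{B(x,r)}\big(|u|^2+r^2|\nabla u|^2\big)\le Nr^{-d}\int_{B(x,2r)}e(u).
\end{equation}
Indeed, $W=\curl u$ solves $\lambda W=\Delta W$. The kernel of $(\lambda-\Delta)^{-1}$ decays exponentially on the scale $\delta$, so
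\[
\sup_{B(x,3r/2)}r|\nabla W|\le Ne^{-cr/\delta}r^{-d/2}\|W\|_{L_2(B(x,2r))}.
\]
Now \eqref{eq:int} follows from $\Delta u=\dv W$.

\begin{lemma}\label{lem:large}
There is $\mu\in(0,1)$ with the following property. Let $\eps>0$, $x\in\overline\cO$, $\delta\le s\le R\le1$, and let $u$ be free in $B(x,2R)$. Then, with $N=N(\eps,\cO)$,
\begin{align}
\int_{B(x,s)}e(u)&\le N(s/R)^{d-2+2\mu}\int_{B(x,2R)}e(u),\label{eq:ball}\\
\int_{B(x,R)\cap\cO_s}e(u)&\le N(s/R)^{1-\eps}\int_{B(x,2R)}e(u).\label{eq:layer}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $h\in W^1_2(D_4)$, where $D_4$ is any graph domain as above. Suppose that $\int_{D_4}\nabla h\cdot\nabla\phi=0$ for all $\phi\in W^1_2(D_4)$ vanishing near $\partial C_4$, and that $\|\nabla h\|_{L_2(D_4)}\le1$. We claim that, for $0<\tau<1$,
\begin{equation}\label{eq:neu}
\int_{D_4\cap B(0,\tau)}|\nabla h|^2\le N\tau^{d-2+2\mu_0},\qquad \int_{D_2\cap\{x_d<\psi(x')+\tau\}}|\nabla h|^2\le N\tau,
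\end{equation}
where $N$ and $\mu_0\in(0,1)$ depend only on $d$ and $K_0$. The first bound is the De Giorgi--Nash estimate, applied after flattening and even reflection. For the second, fix $\zeta\in C_0^\infty(C_3)$ with $0\le\zeta\le1$ and $\zeta=1$ on $C_2$. Let $\Phi(x)=x+\tau\zeta(x)e_d$ with $\tau$ small. Dirichlet's principle gives
\[
\int_{D_4}|\nabla h|^2\le\int_{D_4}|\nabla(h\circ\Phi)|^2\le(1+N\tau)\int_{\Phi(D_4)}|\nabla h|^2 ,
\]
and $D_4\setminus\Phi(D_4)$ contains the strip in question.

\smallskip
\textbf{Step 2.} Fix $L$ with $\overline{C_4}\subset B(0,L)$. We claim that there is $N_0$ with the following property. For every $\tau\in(0,1)$ there is $K$ such that, if $z\in\partial\cO$, $K\delta\le r\le R_0$, and $u$ is free in $B(z,Lr)$, then
\begin{equation}\label{eq:step}
\tau^{2-d-2\mu_0}\int_{B(z,\tau r)}e(u)+\tau^{-1}\int_{B(z,r)\cap\cO_{\tau r}}e(u)\le N_0\int_{B(z,Lr)}e(u).
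\end{equation}
Suppose that no $K$ works for some $\tau$. Rescaling to $z=0$ and $r=1$ gives counterexamples $u_n$ with $\int_{B(0,L)}e(u_n)=1$ and $\delta_n\to0$. They live above graphs $\psi_n$. Along a subsequence, $\psi_n\to\psi$ uniformly, $\xi_n\to\xi$, and $u_n\to u$ weakly in $L_2(C_4)$.

The limit is divergence free in $C_4$ and vanishes below the graph of $\psi$. By the equation, it is orthogonal to all solenoidal test fields in the limit domain $D_4$. Hence $u=\nabla h$ in $D_4$, with $h$ as in Step 1.

We show that the convergence is strong. With $\zeta$ from Step 1, let $b_n=\mathcal B(\bar u_n\cdot\nabla\zeta)$ on the $n$th domain $D_3$. These fields are bounded in $W^1_2(\bR^d)$, so we may assume that $b_n\to b$ in $L_2$. Testing with $\zeta\bar u_n-b_n$ gives
\[
\xi_n\int\zeta|u_n|^2+\delta_n^2\int\zeta|\nabla u_n|^2=\xi_n(u_n,b_n)+O(\delta_n)\longrightarrow\xi(u,b).
\]
The field $\zeta\bar u-b$ is divergence free in $\bR^d$ and supported in $\overline{D_3}$. It is therefore orthogonal to $\nabla h$, so that $(u,b)=\int\zeta|u|^2$. Along a further subsequence we obtain $\xi I_1+I_2=0$, where
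\[
I_1=\lim\int\zeta|u_n|^2-\int\zeta|u|^2\ge0,\qquad I_2=\lim\delta_n^2\int\zeta|\nabla u_n|^2\ge0 .
\]
Since $|\arg\xi|\le3\pi/4$, both numbers vanish. Thus $e(u_n)\to|u|^2$ in $L_1(C_2)$. For large $n$, the $n$th layer in \eqref{eq:step} lies below the graph of $\psi+(K_0+2)\tau$. By \eqref{eq:neu}, the left side of \eqref{eq:step} is eventually bounded by a constant depending only on $d$ and $K_0$. Choosing $N_0$ larger than this constant gives a contradiction.

\smallskip
\textbf{Step 3.} Let $\mu=\mu_0/2$, and choose $\tau$ with $N_0\tau^{d-2+2\mu_0}\le(\tau/L)^{d-2+2\mu}$. Iterating \eqref{eq:step} gives \eqref{eq:ball} for $x\in\partial\cO$. The radii above $R_0$ or below $LK\delta$ cost only a constant. For interior $x$, use \eqref{eq:int} for radii below $\rho(x)/2$, and balls around a nearest boundary point for larger radii.

For \eqref{eq:layer}, let $J(s,R')=\int_{B(x,R')\cap\cO_s}e(u)$ and $\tau\le1/2$. Apply \eqref{eq:step} at the points of a maximal $r/2$-separated subset of $\partial\cO$, and sum. If $R'+2Lr\le2R$ and $K\delta\le r\le R_0$, we get
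\[
J(\tau r,R')\le N_1\tau\,J(Lr,R'+2Lr),
\]
with $N_1$ independent of $\tau$. Choose $\tau$ with $N_1\tau\le(\tau/L)^{1-\eps}$ and iterate, with largest scale $Lr=\min\{R/4,R_0\}$. The increments $2Lr$ add up to at most $R$, and \eqref{eq:layer} follows.
\end{proof}

\begin{lemma}\label{lem:E}
Let $2\le p\le\infty$, $0<t\le1$, $0<r\le1$, $i\in\{0,1\}$, $\eps>0$ and $H\in L_p$.

\textup{(i)} If $H=0$ outside $\cO_r$, then
\[
\|A^iE(t)H\|_p\le Nt^{-i-1/2}\min\{1,r/\sqrt t\}^{1/p'}\|H\|_p .
\]

\textup{(ii)} If $H=0$ in $\cO_r$ and $\sqrt t\le s\le r$, then
\[
\|A^iE(t)H\|_{L_p(\cO_s)}\le Nt^{-i-1/2}(s/r)^{(1-\eps)/p}\|H\|_p .
\]
\end{lemma}

\begin{proof}
For $G,H\in L_2$, let $y\in V$ solve
\[
\xi(y,\varphi)+\delta^2(\nabla y,\nabla\varphi)=(G,\varphi)+\delta(H,\nabla\varphi),\qquad\varphi\in V,
\]
and put $\cT(G,H)=(y,\delta\nabla y)$. The operator $\cT$ is bounded on $L_2$ uniformly in $\lambda$, and it is symmetric for the bilinear pairing. Write $y=S_\lambda H$ when $G=0$, and write $\cT(G,0)=(v,\delta\nabla v)$. Then
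\begin{equation}\label{eq:dual}
(S_\lambda H,G)=\delta(H,\nabla v),\qquad (\lambda+A)^{-1}\bP\dv H=-\delta S_\lambda H .
\end{equation}
Lemma \ref{lem:loc} applies to $v$ with $h=\delta^{-2}(G-\xi v)$.

\smallskip
\textbf{Step 1: $L_2$-bounds.} For $r\le\delta$, summing \eqref{eq:sav} over balls of radius $\delta$ gives $\delta^2\|\nabla v\|^2_{L_2(\cO_r)}\le N(r/\delta)\|G\|_2^2$. Thus, for $H$ as in (i),
\begin{equation}\label{eq:a}
\|S_\lambda H\|_2\le N\min\{1,r/\delta\}^{1/2}\|H\|_2 .
\end{equation}
For $H$ as in (ii), the field $S_\lambda H$ is free in every ball $B(z,r)$ with $z\in\partial\cO$. Summing \eqref{eq:layer} over such balls gives
\begin{equation}\label{eq:b}
\|S_\lambda H\|_{L_2(\cO_s)}\le N(s/r)^{(1-\eps)/2}\|H\|_2,\qquad\delta\le s\le r .
\end{equation}

\smallskip
\textbf{Step 2: an $L_1$-bound for $\nabla v$.} Let $G$ be supported in $B(x_0,\delta)$, where $x_0\in\overline\cO$, and let $\|G\|_2=1$. If the data of $\cT$ vanish in $B(x_0,2R)$, the corresponding solution is free there. By \eqref{eq:ball} and the symmetry of $\cT$,
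\[
\int_{|x-x_0|>2R}e(v)\le N(\delta/R)^{d-2+2\mu},\qquad R\ge\delta .
\]
Let $\mathcal A_R=\{R\le|x-x_0|<2R\}$. For $R\ge16\delta$, cover $\mathcal A_R\cap\cO$ by boundedly many balls of radius $R/8$, and apply \eqref{eq:layer} with $\eps=\mu$. This gives
\begin{equation}\label{eq:ann}
\int_{\mathcal A_R\cap\cO_s}e(v)\le N(s/R)^{1-\mu}(\delta/R)^{d-2+2\mu},\qquad s\ge\delta .
\end{equation}
For $\delta\le R\le16\delta$, this is just the energy bound.

Let $R\ge16\delta$. Split $\mathcal A_R\cap\cO$ into $\mathcal A_R\cap\cO_\delta$ and the sets $\mathcal A_R\cap\{s\le\rho<2s\}$, where $s=2^j\delta\le R/4$. For the largest $s$, drop the condition $\rho<2s$. Assign $s=\delta$ to the first set. Each piece has measure at most $NsR^{d-1}$. On each piece, the integral of $s^2|\nabla v|^2$ is bounded by the right side of \eqref{eq:ann}. For the first piece this is immediate; for the others we also use \eqref{eq:int} on balls of radius $s/4$. By the Cauchy--Schwarz inequality, the integral of $\delta|\nabla v|$ over a piece is at most
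\[
N\,\frac\delta s\,(sR^{d-1})^{1/2}\Big(\frac sR\Big)^{\frac{1-\mu}2}\Big(\frac\delta R\Big)^{\frac d2-1+\mu}
=N\delta^{d/2}\Big(\frac\delta R\Big)^{\mu}\Big(\frac Rs\Big)^{\mu/2}.
\]
Summing over $s$ gives $N\delta^{d/2}(\delta/R)^{\mu/2}$. We sum over dyadic $R$, and use the energy bound in $B(x_0,16\delta)$. The result is $\delta\|\nabla v\|_1\le N\delta^{d/2}$.

Now let $r\le\delta$. Cover $\cO_r$ by the balls $B(z_j,2\delta)$, where $(z_j)$ is a maximal $\delta$-separated subset of $\partial\cO$. By \eqref{eq:sav} and the Cauchy--Schwarz inequality,
\[
\delta\|\nabla v\|_{L_1(\cO_r)}\le N\,\frac r\delta\,\delta^{d/2}\sum_j\Big(\int_{B(z_j,4\delta)}|v|^2+|G|^2\Big)^{1/2}.
\]
At most $N(R/\delta)^{d-1}$ of the points $z_j$ lie in $\mathcal A_R$. By \eqref{eq:ann} with $s=4\delta$, they contribute at most $N(\delta/R)^{\mu/2}$ to the sum. Hence the sum is bounded. By \eqref{eq:dual}, for $H$ as in (i),
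\begin{equation}\label{eq:c}
\sup_{x_0}\delta^{-d/2}\|S_\lambda H\|_{L_2(B(x_0,\delta))}\le N\min\{1,r/\delta\}\|H\|_\infty .
\end{equation}

\smallskip
\textbf{Step 3.} Let $\Gamma_t$ consist of the arc $\{|\lambda|=1/t,\ |\arg\lambda|\le3\pi/4\}$ and the rays $\{|\lambda|\ge1/t,\ \arg\lambda=\pm3\pi/4\}$. For $i=0,1,2$,
\[
A^iE(t)H=-\frac1{2\pi\mathrm i}\int_{\Gamma_t}(-\lambda)^ie^{\lambda t}|\lambda|^{-1/2}S_\lambda H\,d\lambda .
\]
On $\Gamma_t$ we have $\delta\le\sqrt t$ and $\min\{1,r/\delta\}\le|\lambda t|^{1/2}\min\{1,r/\sqrt t\}$. Therefore \eqref{eq:a} and \eqref{eq:b} give the lemma for $p=2$.

Likewise, \eqref{eq:c} bounds the quadratic means of $A^iE(t)H$ over balls of radius $\sqrt t$ by $Nt^{-i-1/2}\min\{1,r/\sqrt t\}\|H\|_\infty$. Applying \eqref{eq:sup} to $E(t)H$ and $AE(t)H$ gives (i) for $p=\infty$. The case $r=1$ of (i) contains (ii) for $p=\infty$. The Riesz--Thorin theorem completes the proof.
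\end{proof}

The shape of $\cO$ enters the range of weights only through the following decay property. Fix $p\in[2,\infty)$. We say that $(\mathrm D_\beta)$ holds if, for all $u\in D(A)$ and $0<s\le\delta\le1$,
\[
\|u\|_{L_p(\cO_s)}\le N(s/\delta)^\beta\big(\|u\|_{L_p(\cO_{N\delta})}+\delta^2\|Au\|_{L_p(\cO_{N\delta})}\big).
\]
It suffices to verify this for small $\delta$.

\begin{lemma}\label{lem:SD}
If $d-1<\theta<d-1+p$ and \eqref{eq:stat} holds, then $(\mathrm D_{1-a})$ holds.
\end{lemma}

\begin{proof}
Let $M$ denote the bracket in $(\mathrm D_{1-a})$. Take $G\in C_0^\infty(\cO_s)$ and put $U=A^{-1}\bP G$. Dualizing \eqref{eq:stat} and using \eqref{eq:hardy} gives
\[
\|\rho^{-1-a}U\|_{p'}+\|\rho^{-a}\nabla U\|_{p'}\le N\|\rho^{1-a}G\|_{p'}\le Ns^{1-a}\|G\|_{p'} .
\]
The fields $u'=Q_{6\delta}u$ and $U'=Q_\delta U$ belong to $V$. We have $u'=u$ in $\cO_{3\delta}$, and $U'=0$ outside $\cO_{3\delta}$. Hence
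\[
(u,G)=(u',G)=(\nabla u',\nabla U)=(Au,U')+(\nabla u',\nabla(U-U')).
\]
The last integrand is supported in $P=\{\delta/2\le\rho\le18\delta\}$. The interior $L_p$-estimate for the stationary Stokes system and Lemma \ref{lem:cut} give $\|\nabla u'\|_{L_p(P)}\le NM/\delta$. Lemma \ref{lem:cut} also gives
\[
\|U'\|_{p'}+\delta\|\nabla(U-U')\|_{L_{p'}(P)}\le N\delta^{1+a}s^{1-a}\|G\|_{p'} .
\]
Thus $|(u,G)|\le N(s/\delta)^{1-a}M\|G\|_{p'}$.
\end{proof}

\begin{lemma}\label{lem:DS}
Assume $(\mathrm D_\beta)$ and $\max\{-1/p,1-\beta\}<a<1/p'$. Then \eqref{eq:stat} holds, and
\begin{equation}\label{eq:det}
\|\rho^{a-1}\cE F\|_{L_p((0,T)\times\cO)}\le N\|\rho^aF\|_{L_p((0,T)\times\cO)}
\end{equation}
for all square integrable $F$.
\end{lemma}

\begin{proof}
Choose $a_0$ with $\max\{-1/p,1-\beta\}<a_0<a$, and choose $\gamma\in(0,1/p)$ with $\gamma+a_0>0$. Let $m_{jl}(t)$ be the norm of $E(t)$ from $L_p(\Lambda_l)$ to $L_p(\Lambda_j)$. Write $s=r_j$, $r=r_l$ and $\delta=\sqrt t$. For $t\le1$ we use Lemma \ref{lem:E}, after applying $(\mathrm D_\beta)$ to $E(t)H$ when $s\le\delta$. This gives
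\[
m_{jl}(t)\le\frac N\delta\min\Big\{1,\frac s\delta\Big\}^{1-a_0}\min\Big\{1,\frac r\delta\Big\}^{1/p'}\min\Big\{1,\frac{\max\{s,\delta\}}r\Big\}^{\gamma}.
\]
At most one of the last two factors differs from $1$, so only one part of Lemma \ref{lem:E} is used at a time.

For $t\ge1$, write $E(t)=e^{-(t-1/2)A}E(1/2)$. Since $A$ is positive definite, we get $\|A^iE(t)H\|_2\le Ne^{-ct}r^{1/p'}\|H\|_p$ for $i\le2$ and $H$ supported in $\Lambda_l$. Then \eqref{eq:sup} and $(\mathrm D_\beta)$ give $m_{jl}(t)\le Ne^{-ct}s^{1-a_0}r^{1/p'}$.

Integrate with $dt=2\delta\,d\delta$, splitting the integral at $\delta=s$ and $\delta=r$. Since $-\gamma<a_0<1/p'$, we obtain
\[
\int_0^\infty m_{jl}(t)\,dt\le
\begin{cases}Ns\,(r/s)^{a_0},&s\le r,\\ Ns\,(r/s)^{1/p'},&s\ge r.\end{cases}
\]
Consequently $r_j^{a-1}r_l^{-a}\int_0^\infty m_{jl}\,dt\le N2^{-c|j-l|}$. Young's inequality, first in $t$ and then in $j$, yields \eqref{eq:det}. The stationary solution is $U=\int_0^\infty E(t)F\,dt$, so the same bound yields \eqref{eq:stat}.
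\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
By the definition of $\theta_*$, the estimate \eqref{eq:stat} holds for some parameter in $(d-1,\theta)$. Lemmas \ref{lem:SD} and \ref{lem:DS} therefore give \eqref{eq:det}. It remains to estimate $\cS g$.

\smallskip
\textbf{Step 1.} Let $\Psi$ be the potential of $g$ from Lemma \ref{lem:cut}, and fix $m_0$ with $2r_{m_0+1}<R_1$. Put
\begin{gather*}
G_m=(\chi_{r_m}-\chi_{r_{m+1}})\Psi,\qquad g_m=\dv G_m\qquad(m>m_0),\\
g_{m_0}=g-\dv(\chi_{r_{m_0+1}}\Psi),\qquad G_{m_0}=x\otimes g_{m_0},
\end{gather*}
where the origin is taken in $\cO$. For all $m\ge m_0$, the field $g_m=\dv G_m$ is solenoidal, and $G_m$ is supported in $\{r_m/2\le\rho\le Nr_m\}$. By \eqref{eq:psi},
\[
r_m^{a-1}\|\Psi\|_{L_p(\cO_{2r_m})}\le N\sum_{r_l\le Nr_m}(r_l/r_m)^{1/p'-a}\|\rho^ag\|_{L_p(\Lambda_l)} .
\]
Since $a<1/p'$, it follows that
\begin{equation}\label{eq:atoms}
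\sum_mr_m^{ap}\big(\|g_m\|_p^p+r_m^{-p}\|G_m\|_p^p\big)\le N\|\rho^ag\|_p^p .
\end{equation}
The same bound shows that $\sum_mg_m=g$ in $\bL_{p,\theta}$. With $p=2$ and $a=0$, it shows convergence in $\bL_{2,d}$.

\smallskip
\textbf{Step 2.} Let $\mathsf p_t$ be the heat kernel on $\bR^d$. Let $\zeta\in C_0^\infty(\bR\times B(0,1/4))$ equal $1$ near the origin. For $t>0$, put
\[
P_m(t,x)=\zeta(t/r_m^2,x/r_m)\,\mathsf p_t(x),\qquad P_m'=(\partial_t-\Delta)P_m .
\]
By scaling, $\int_0^\infty\|P_m(t)\|_1^2\,dt\le Nr_m^2$ and $\int_0^\infty\|P'_m(t)\|_1^2\,dt\le Nr_m^{-2}$. Define
\[
v_m(t)=\sum_k\int_0^tP_m(t-s)*g_m^k(s)\,dw^k_s,\qquad F_m(t)=\sum_k\int_0^tP'_m(t-s)*G_m^k(s)\,dw^k_s .
\]
Both are supported in $\{r_m/4\le\rho\le Nr_m\}$, and $v_m$ is solenoidal. The inequalities of Burkholder--Davis--Gundy, Minkowski and Young give
\[
\|v_m\|\le Nr_m\|g_m\|,\qquad\|F_m\|\le Nr_m^{-1}\|G_m\|
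\]
in the norm of $L_p(\Omega_T\times\bR^d)$. By the stochastic Fubini theorem,
\[
dv_m=(\Delta v_m+\dv F_m)\,dt+\sum_kg_m^k\,dw^k_t\qquad\text{in }\bR^d .
\]
The $L_2$-theory of this equation shows that $v_m\in L_2(\Omega_T;V)$. So $v_m$ is a variational solution of \eqref{eq:S}, and
\[
\cS g_m=v_m-\cE F_m .
\]
The supports of the $v_m$ and $F_m$ have bounded overlap. Hence \eqref{eq:det} and \eqref{eq:atoms} bound every partial sum of $\sum_m\cS g_m$ in $\bL_{p,\theta-p}$ by $N\|g\|_{\bL_{p,\theta}}$. These sums converge to $\cS g$ in $\bL_{2,d}$, and Fatou's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:val}]
(i) Apply Lemma \ref{lem:loc} with $h=Au$ and $r=\delta$. By \eqref{eq:sup}, \eqref{eq:sav} and Jensen's inequality,
\[
\int_{B(x,\delta)\cap\cO_s}|u|^p\le N\Big(\frac s\delta\Big)^{3+\alpha(p-2)}\int_{B(x,2\delta)}\big(|u|^p+\delta^{2p}|Au|^p\big).
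\]
Summing over a covering of $\cO_s$ gives $(\mathrm D_\beta)$ with $p\beta=3+\alpha(p-2)$. Now apply Lemma \ref{lem:DS}.

(ii) The example in the introduction gives $\theta_*\ge p(1-\lambda_1)$, because \eqref{eq:stat} extends to bounded $F$ by approximation. For the converse, let $2/p<\beta<\min\{1+1/p,\lambda_1+2/p\}$, and put
\[
M(z,R)=\|u\|_{L_p(B(z,2R))}+R^2\|Au\|_{L_p(B(z,2R))}.
\]
We use two classical estimates; see \cite{Gal} and \cite{KMR,MR}. First, if $\cO\cap B(z,2R)$ is a half disc, then
\[
R\|\nabla u\|_{L_p(B(z,R))}+R^2\|\nabla^2u\|_{L_p(\cO\cap B(z,R))}\le NM(z,R).
\]
By the trace and Poincar\'e inequalities, this implies
\begin{equation}\label{eq:flat}
\|u\|_{L_p(B(z,R)\cap\cO_s)}\le N(s/R)^{1+1/p}M(z,R),\qquad s\le R .
\end{equation}
Second, let $z$ be a vertex. The operator pencil of the corner has no eigenvalue with real part in $[0,\lambda_1)$. The local Kondrat'ev--Maz'ya--Plamenevski\u\i{} estimate therefore gives, for small $\delta$,
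\[
\|u\|_{L_p(B(z,R))}\le N(R/\delta)^\beta M(z,\delta),\qquad R\le\delta .
\]
Apply this with $R=s$, and combine it with \eqref{eq:flat} on the dyadic annuli around $z$ of radii $R\in[s,\delta]$. We get
\[
\|u\|_{L_p(B(z,\delta/4)\cap\cO_s)}\le N\Big[\Big(\frac s\delta\Big)^\beta+\sum_R\Big(\frac sR\Big)^{1+1/p}\Big(\frac R\delta\Big)^\beta\Big]M(z,\delta)\le N\Big(\frac s\delta\Big)^\beta M(z,\delta).
\]
Away from the vertices, use \eqref{eq:flat} with $R=c\delta$. This proves $(\mathrm D_\beta)$. Lemma \ref{lem:DS} now gives \eqref{eq:stat} for $\max\{1,p(1-\lambda_1)\}<\theta<p+1$.
\end{proof}

\section{Weighted Sobolev regularity of the stochastic Stokes system}\label{sec:wp}

In this section $p\ge2$ and $d-1<\theta<d-1+p$. Then $L_{p,\theta}\subset L_1$, so it makes sense to call elements of $L_{p,\theta}$ solenoidal. The no-slip condition is encoded in the requirement $u\in H^1_{p,\theta-p}$.

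\begin{defn}
A process $u\in\bH^1_{p,\theta-p}$ is a \emph{solution} of \eqref{eq:S} if $\dv u=0$ in $\cO$ and, for every $\varphi\in C^\infty_{0,\sigma}$ and almost all $(\omega,t)$,
\begin{equation}\label{eq:weak}
(u(t),\varphi)=\int_0^t\big[(u,\Delta\varphi)-(F,\nabla\varphi)\big]\,ds+\sum_k\int_0^t(g^k,\varphi)\,dw^k_s .
\end{equation}
\end{defn}

\begin{thm}\label{thm:wp}
\textup{(i)} Let $\theta_*<\theta<d-1+p$ and $n\ge0$. For all $F,g\in\bH^n_{p,\theta}$ with $g$ solenoidal, the problem \eqref{eq:S} has a unique solution $u$, and
\begin{equation}\label{eq:full}
\|u\|_{\bH^{n+1}_{p,\theta-p}}\le N\big(\|F\|_{\bH^n_{p,\theta}}+\|g\|_{\bH^n_{p,\theta}}\big),\qquad N=N(n,p,\theta,\cO).
\end{equation}

\textup{(ii)} If $d-1<\theta<\theta_*$, then \textup{(i)} is false for $n=0$. It fails already for $g=0$ and non-random, time-independent $F\in C_0^\infty(\cO)$.
\end{thm}

The higher derivatives are obtained by Krylov's localization argument. We apply it to the vorticity, whose equation contains no pressure.

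\begin{lemma}\label{lem:reg}
Let $u\in\bL_{p,\theta-p}$ satisfy $\dv u=0$ in $\cO$ and \eqref{eq:weak}. Then
\[
\|u\|_{\bH^{n+1}_{p,\theta-p}}\le N\big(\|u\|_{\bL_{p,\theta-p}}+\|F\|_{\bH^n_{p,\theta}}+\|g\|_{\bH^n_{p,\theta}}\big).
\]
\end{lemma}

\begin{proof}
We use the following result \cite{Kry,NVW}, in which $H^m_p$ are the Bessel potential spaces on $\bR^d$. If
\[
dv=(\Delta v-v+h)\,dt+\sum_k\sigma^k\,dw^k_t,\qquad v(0)=0,
\]
and $v\in L_p(\Omega_T;H^{-1}_p)$, then for $m\ge0$ and with $N$ independent of $T$,
\[
\|v\|_{L_p(\Omega_T;H^m_p)}\le N\big(\|h\|_{L_p(\Omega_T;H^{m-2}_p)}+\|\sigma\|_{L_p(\Omega_T;H^{m-1}_p(\ell_2))}\big).
\]
Fix $x\in\cO$ and $r=\rho(x)/4$. Parabolic rescaling turns $B(x,r)$ into the unit ball $B_1$, and multiplies $F$ and $g$ by $r$.

Testing \eqref{eq:weak} with divergences of antisymmetric matrices gives an equation for $W=\curl u$. For $\zeta\in C_0^\infty(B_2)$, the process $v=\zeta W$ solves the equation above with
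\[
h=\zeta\curl\dv F+(\zeta+\Delta\zeta)W-2D_j(WD_j\zeta),\qquad\sigma=\zeta\curl g .
\]
The $H^{-1}_p$-norm of $\zeta W$ is bounded by $N\|u\|_{L_p(B_2)}$. We apply the estimate for $m=0,\dots,n$ with shrinking cut-offs. Then we use $\Delta u=\dv W$ and interior elliptic regularity. The result is
\[
\|u\|_{W^{n+1}_p(B_1)}\le N\big(\|u\|_{L_p(B_2)}+\|F\|_{W^n_p(B_2)}+\|g\|_{W^n_p(B_2)}\big),
\]
where all norms are taken in $L_p$ with respect to $(\omega,t)$. Scale back, take $p$th powers, multiply by $r^{\theta-d-p}$, and sum over a Whitney covering.
\end{proof}

Uniqueness holds path by path, and in a larger class. For $|b|<1/2$, let $Y_b$ be the space of divergence-free fields $v$ on $\cO$ with $\|\rho^{b-1}v\|_2+\|\rho^b\nabla v\|_2<\infty$. Such fields are solenoidal, because $\rho^{-1}v\in L_1$. By H\"older's inequality, the divergence-free elements of $H^1_{p,\theta-p}$ belong to $Y_b$ for $b$ close to $1/2$. So do the elements of $V$.

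\begin{lemma}\label{lem:uniq}
Let $0\le b<1/2$. If $u\in L_2(0,T;Y_b)$ satisfies \eqref{eq:weak} with $F=0$ and $g=0$, then $u=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cut}, $Q_rv\to0$ in $Y_{\pm b}$ as $r\to0$, for every $v\in Y_{\pm b}$. Mollifying $v-Q_rv$ shows that $C^\infty_{0,\sigma}$ is dense in both spaces.

Put $U(t)=\int_0^tu\,ds\in Y_b$. For almost all $t$ we have $(\nabla U,\nabla\varphi)=-(u,\varphi)$ for all $\varphi\in C^\infty_{0,\sigma}$, and hence for all $\varphi\in Y_{-b}$. Given $G\in L_2$, the field $\phi=A^{-1}\bP G$ lies in $Y_{-b}$ by \eqref{eq:sav}. The identity $(v,G)=(\nabla v,\nabla\phi)$ extends from $v\in C^\infty_{0,\sigma}$ to $v\in Y_b$. Therefore
\[
(U,G)=(\nabla U,\nabla\phi)=-(u,\phi),
\]
which means that $U=-A^{-1}u$. It follows that $\frac d{dt}\|U\|_2^2=-2(u,A^{-1}u)\le0$, and so $U=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
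(i) Approximate $F$ by $F1_{\{\rho>r\}}$, and $g$ by the partial sums of $\sum_mg_m$ from the proof of Theorem \ref{thm:est}. These data belong to $\bL_{2,d}$ and converge in $\bL_{p,\theta}$. By Theorem \ref{thm:est}, the variational solutions converge in $\bL_{p,\theta-p}$. Their limit is divergence free and satisfies \eqref{eq:weak} and \eqref{eq:main}. Lemma \ref{lem:reg} gives \eqref{eq:full}, and Lemma \ref{lem:uniq} gives uniqueness.

(ii) Suppose that \eqref{eq:full} holds with $n=0$ for these data and all $T$. Let $U$ be the stationary solution for $F$. By Lemma \ref{lem:uniq}, $u(t)=U-e^{-tA}U$. By Jensen's inequality, the mean $u_T=T^{-1}\int_0^Tu\,dt$ satisfies $\|\rho^{a-1}u_T\|_p\le N\|\rho^aF\|_p$. As $T\to\infty$, we have $u_T\to U$ in $L_2$. Fatou's lemma gives \eqref{eq:stat}, and hence $\theta\ge\theta_*$.
\end{proof}

\section{Weighted Sobolev and Besov regularity of the stochastic Navier--Stokes equations}\label{sec:NS}

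We now consider \eqref{eq:S} with $F=-u\otimes u$ on the time interval $(0,\infty)$. We assume that $g$ is predictable and solenoidal, and that $\rho^{|\gamma|}|D^\gamma g|_{\ell_2}$ is bounded in $(\omega,t,x)$ for $|\gamma|\le n$. Again $g$ need not vanish on $\partial\cO$.

The Besov spaces in the next theorem are those which govern nonlinear wavelet approximation in $L_p$. We use the following embedding from \cite{CKLL13}. For $p\ge2$, $\nu>0$ and $1/q=\sigma/d+1/p$,
\begin{equation}\label{eq:emb}
H^{n+1}_{p,d-\nu p}\hookrightarrow B^\sigma_{q,q}(\cO)\qquad\text{if }0<\sigma<\min\Big\{n+1,\frac{\nu d}{d-1}\Big\}.
\end{equation}

\begin{thm}\label{thm:NS}
There is a unique maximal solution $u\in C([0,\tau);C(\overline\cO))$ of
\begin{equation}\label{eq:mild}
u=\cS g-\cE(u\otimes u).
\end{equation}
Here $\tau>0$ is a stopping time, and $\tau=\infty$ if $d=2$. Let $\tau_m=m\wedge\inf\{t:\|u(t)\|_\infty\ge m\}$. For all $m\ge1$, $p\ge2$ and $\theta_*<\theta<d-1+p$,
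\begin{equation}\label{eq:NS}
\E\int_0^{\tau_m}\Big(\|u\|^p_{H^{n+1}_{p,\theta-p}}+\|u\|^p_{B^\sigma_{q,q}(\cO)}\Big)dt<\infty,
\end{equation}
provided that
\[
\frac1q=\frac\sigma d+\frac1p,\qquad 0<\sigma<\min\Big\{n+1,\ \frac d{d-1}\Big(1+\frac{d-\theta_*}p\Big)\Big\}.
\]
\end{thm}

For $p=2$ and $n\ge2$, every $\sigma<3$ is allowed on every planar Lipschitz domain. Every $\sigma<9/4$ is allowed on every Lipschitz domain in $\bR^3$.

\begin{proof}
\textbf{Step 1: existence.} Lemma \ref{lem:E} and \eqref{eq:sup} give, for $t\le1$,
\begin{equation}\label{eq:smooth}
\|E(t)H\|_\infty\le Nt^{-\frac12-\frac d{2p}}\|H\|_p,\qquad 2\le p\le\infty .
\end{equation}
For $t\ge1$ this norm decays exponentially, as in the proof of Lemma \ref{lem:DS}.

We also need bounds for $e^{-tA}$ on solenoidal fields $f\in L_p$, $2\le p<\infty$. Such bounds go back to \cite{GS,Sh26}; here is a short derivation. For $t\le1$ and $r=c\sqrt t$, put
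\[
f'=f-\dv(\chi_r\Psi),\qquad f_1=\eta_r*f'\in C^\infty_{0,\sigma}.
\]
Using Lemma \ref{lem:cut} and $\dv K_r=\delta_0-\eta_r$, we can write $f=f_1+\dv H$ with
\[
\|f_1\|_p+r\|\nabla f_1\|_p+r^{-1}\|H\|_p\le N\|f\|_p .
\]
Moreover,
\[
e^{-tA}f=f_1+\int_0^tE(s)\nabla f_1\,ds+E(t)H,\qquad Ae^{-tA}f=-E(t)\nabla f_1+AE(t)H .
\]
Lemma \ref{lem:E} and \eqref{eq:sup} yield $\|e^{-tA}f\|_p+t^{d/(2p)}\|e^{-tA}f\|_\infty\le N\|f\|_p$. The factorization method \cite{DZ}, with $p$ large, shows that $z=\cS g$ has continuous paths in $C(\overline\cO)$.

By \eqref{eq:smooth} with $p=\infty$, the identity \eqref{eq:mild} is a Volterra equation in $C(\overline\cO)$ with an integrable kernel. Picard iteration gives a unique adapted maximal solution. It is unbounded on $[0,\tau)$ if $\tau<\infty$. Since $u\otimes u$ is locally bounded in time, $u$ is a variational solution.

\smallskip
\textbf{Step 2: global existence for $d=2$.} Suppose that $\tau<\infty$ on some path. The difference $y=u-z$ satisfies
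\[
\tfrac d{dt}\|y\|_2^2+\|\nabla y\|_2^2\le N\|z\|_\infty^2\|u\|_2^2 .
\]
By the inequalities of Gronwall and Ladyzhenskaya, $\psi(t)=\|u(t)\|_4$ belongs to $L_4(0,\tau)$. By \eqref{eq:smooth} with $p=4$, the function $\phi(t)=\|u(t)\|_\infty$ satisfies
\[
\phi(t)\le\|z(t)\|_\infty+N\int_0^t(t-s)^{-3/4}\psi(s)\phi(s)\,ds .
\]
For $t_1<t<\tau$, the Hardy--Littlewood--Sobolev inequality gives
\[
\|\phi\|_{L_8(t_1,t)}\le N(t_1)+N\|\psi\|_{L_4(t_1,\tau)}\|\phi\|_{L_8(t_1,t)} .
\]
Choosing $t_1$ close to $\tau$, we conclude that $\phi\in L_8(0,\tau)$. Then \eqref{eq:smooth} with $p=\infty$ shows that $\phi$ is bounded, which is a contradiction.

\smallskip
\textbf{Step 3: regularity.} Take $T=m$ and $F=-1_{(0,\tau_m]}u\otimes u$. Since $\theta>d-1$, we have $g\in\bH^n_{p,\theta}$ and $F\in\bL_{p,\theta}$. By Lemma \ref{lem:uniq}, the solution given by Theorem \ref{thm:wp} coincides with $u$ on $(0,\tau_m)$. Hence $1_{(0,\tau_m]}u\in\bH^1_{p,\theta-p}$.

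The Gagliardo--Nirenberg inequality on Whitney balls gives
\[
\|u\otimes u\|_{H^j_{p,\theta}}\le N\|u\|_\infty\|u\|_{H^j_{p,\theta-p}} .
\]
Thus, if $1_{(0,\tau_m]}u\in\bH^j_{p,\theta-p}$ for some $j\le n$, then $F\in\bH^j_{p,\theta}$, and Theorem \ref{thm:wp} raises the order to $j+1$. By induction, the first term in \eqref{eq:NS} is finite. For the second, take $\theta$ close to $\theta_*$ and apply \eqref{eq:emb} with $\nu=1+(d-\theta)/p$.
\end{proof}

\end{document}
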